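\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\gr}{gr}
\newcommand{\cc}{\mathsf{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

\title{On a bound for the covering complexity of irreducible representations of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \( G \) be a fixed connected complex reductive group of any rank, and let \( V \) be its irreducible module of highest weight \( \lambda \).
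We prove that \( V \) is the sum of \( O_G(\log(2+t) \dim V/\dim U) \) translates of any nonzero subspace \( U \), where \( t \) is the third largest coordinate of \( \lambda \).
We also show that no logarithm is needed when \( \lambda \) ranges over a plane of dominant weights.
This improves a bound of Jezernik and \v{S}penko, which has \( \log \dim V \) in place of \( \log(2+t) \), and answers in part their question on representations of a fixed group.
\end{abstract}

\section{Introduction}

Let a group \( G \) act irreducibly on a finite-dimensional complex vector space \( V \).
The \emph{additive diameter} \( \diam_+(V,U) \) of a nonzero subspace \( U \) is the least \( t \) such that \( g_1U + \dots + g_tU = V \) for some \( g_1, \dots, g_t \in G \).
It is at least \( \dim V/\dim U \), and the \emph{covering complexity}
\[ \cc(V) = \max_{0 \neq U \leq V} \frac{\diam_+(V,U)}{\lceil \dim V/\dim U \rceil} \]
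records how far from the truth this estimate can be.
Both notions are due to Jezernik and \v{S}penko~\cite{JS1,JS2}, who came to them from noncommutative versions of Waring's problem: additive diameters control the number of values of an equivariant polynomial map needed to write every vector as their sum.

By~\cite[Theorem~B]{JS2}, every irreducible module of a reductive group satisfies \( \cc(V) \leq 2 + \log \dim V \).
The logarithm is necessary when the group is allowed to vary.
In~\cite[Section~1.5]{JS2} the authors raise the question of whether \( \cc(V) \) is bounded for a fixed connected group.
They prove that \( \cc(V) = 1 \) for \( \mathrm{SL}_2(\C) \), and that the complexity is bounded for the symmetric powers of \( \C^3 \) and for the conjugation representations of \( \mathrm{SL}_n(\C) \).

Write \( V(\lambda) \) for the irreducible module with highest weight \( \lambda \). Let \( \lambda_i = \langle \lambda, \alpha_i^\vee \rangle \), \( i = 1, \dots, r \), be the coordinates of \( \lambda \), and put \( m_i = \lambda_i + 1 \).
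The logarithm in the general bound is comparable to that of the largest \( m_i \).
Our main result shows that two orders of magnitude among the \( m_i \) cost nothing, however large and however far apart they are.

\begin{theorem}\label{main}
Let \( G \) be a connected complex reductive group and let \( A \geq 1 \). There is a constant \( c = c(G,A) \) with the following property.
If \( 1 \leq m \leq k \leq K \leq \Lambda \) and each of \( m_1, \dots, m_r \) lies in
\[ [1,m] \cup [k,K] \cup [\Lambda, A\Lambda], \]
then \( \cc(V(\lambda)) \leq c \log(2mK/k) \).
\end{theorem}

\begin{corollary}\label{cor}
Number the coordinates so that \( m_1 \geq \dots \geq m_r \), and put \( m_i = 1 \) for \( i > r \). Then
\[ \cc(V(\lambda)) \leq c(G) \min_{j \geq 2} \log \frac{2 m_2 m_{j+1}}{m_j} \leq c(G) \log(2m_3). \]
Moreover, for any dominant weights \( \mu \) and \( \nu \), the complexity of \( V(x\mu + y\nu) \) is bounded independently of the integers \( x, y \geq 0 \).
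\end{corollary}

For instance, the complexity is bounded by a constant depending only on \( G \) for all weights supported on two fundamental weights.
The dependence on \( G \) cannot be dropped, since \( \liminf_{t \to \infty} \cc(V(t\lambda)) \geq \dim G/B \) for regular \( \lambda \) by~\cite[Theorem~D]{JS2}.

Theorem~\ref{main} does not settle the question of Jezernik and \v{S}penko in full.
It shows that a counterexample would need coordinates of at least three different unbounded orders of magnitude.
Our proof treats the largest coordinates by means of weights and the middle ones by reduction modulo a prime \( p \) close to \( k \).
The obstacle to going further is that a third order of magnitude would call for a second prime.

The division of the proof into a growth stage and a completion stage, as well as the growth stage itself, is taken from~\cite{JS2}.
The new part is the completion stage.
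Modulo \( p \), a generalized Verma module splits into many copies of one small module, and central elements carry a submodule from each copy to the later ones.
The composition factors of that small module can be too thin for our purposes.
We avoid the thin ones by Dirichlet approximation of \( \lambda/p \) and by a construction modelled on the projective functors of Bernstein and Gelfand~\cite{BG}.

\section{Proof of the main result}

The centre of \( G \) acts by scalars, so we may assume that \( G \) is semisimple and simply connected.
Fix opposite Borel subgroups \( B = TN \) and \( B^- = TN^- \), and a Chevalley basis \( e_\beta, f_\beta, h_i \) of the Lie algebra \( \g \), with root subgroups \( x_\beta(t) \).
Let \( \ell \) be the number of positive roots and \( h_0 \) their largest height.
The Weyl group \( \WW \) acts on weights by the dot action.
We write \( \UU(\g) \) for the enveloping algebra, \( \UU_j(\g) \) for its standard filtration, and \( \Dim \) for the Gelfand--Kirillov dimension.
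In positive characteristic \( G_1 \) denotes the first Frobenius kernel.

The \emph{depth} of a weight of a module \( Y \) is the amount by which its height falls short of the largest height of a weight of \( Y \).
The sums of the weight spaces of depth at most \( j \) and greater than \( j \) are denoted by \( Y_{\leq j} \) and \( Y_{>j} \), and \( h(Y) \) is the largest depth occurring in \( Y \).

For a subspace \( W \) of \( V = V(\lambda) \), let \( \kappa(W) \) be the least number of translates of \( W \) with zero intersection.
If \( U \leq V^* \) has annihilator \( U^\perp \leq V \), then
\[ \diam_+(V^*,U) = \kappa(U^\perp). \tag{$\star$} \]
Duality only permutes the coordinates of a highest weight, so it suffices to bound \( \cc(V^*) \).
The first lemma combines the averaging argument of~\cite{JS2} with the reduction to Borel-stable subspaces used in~\cite{JS1}.

\begin{lemma}\label{reduction}
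\begin{enumerate}
\item[(i)] If \( W' \) lies in the closure of the \( G \)-orbit of \( W \) in the Grassmannian, then \( \kappa(W) \leq \kappa(W') \).
\item[(ii)] Let \( 0 < \varepsilon < 1 \). If \( \kappa(W) \leq C \) for all \( B^- \)-stable \( W \) with \( \dim W \leq \varepsilon \dim V \), then \( \cc(V^*) \leq C(1 + \log(1/\varepsilon)) \).
\end{enumerate}
\end{lemma}
\begin{proof}
For fixed \( g_1, \dots, g_t \) the condition \( \bigcap g_iW = 0 \) is open in \( W \), and \( \kappa \) is constant on orbits. This gives~(i).
By~(i) and the Borel fixed point theorem, the hypothesis of~(ii) extends to all \( W \) with \( \dim W \leq \varepsilon \dim V \).
By~\cite[Corollary~2.4]{JS2}, any two subspaces satisfy \( \dim (W \cap gW') \leq \dim W \dim W'/\dim V \) for generic \( g \).
Hence, if \( \dim U = \alpha \dim V \), some \( \lceil \alpha^{-1}\log(1/\varepsilon) \rceil \) translates of \( U^\perp \) intersect in dimension at most \( \varepsilon \dim V \).
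Now apply~\( (\star) \).
\end{proof}

Fix an order on the positive roots and write \( x(t) = \prod_\beta x_\beta(t_\beta) \).
For an integer \( \omega \geq 1 \), let \( \NN_\omega \subseteq N(\Z) \) consist of the \( \omega^\ell \) elements \( x(t) \) with all \( t_\beta \in \{0, \dots, \omega-1\} \).

\begin{lemma}\label{grid}
Let \( Y \) be a finite-dimensional \( B \)-module over an algebraically closed field of characteristic zero or greater than \( \omega \).
Suppose that \( Y^N = Y_{\leq 0} \) is a line.
If \( j > 0 \) and \( \omega \geq h_0 h(Y)/j \), then for every nonzero \( y \in Y \) there is \( n \in \NN_\omega \) with \( ny \notin Y_{>j} \).
\end{lemma}
\begin{proof}
Let \( \varphi \) be the projection to the line \( Y_{\leq 0} \), and put \( f(t) = \varphi(x(t)y) \).
This polynomial has degree at most \( h(Y) \). It is nonzero, because the span of \( Ny \) contains a nonzero fixed vector.
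If \( ny \in Y_{>j} \), then every monomial of \( \varphi(x(t)ny) \) has degree greater than \( j/h_0 \).
Right translation by \( n \) is an automorphism of the variety \( N \), so \( f \) has multiplicity greater than \( j/h_0 \) at \( n \).
By the Schwartz--Zippel lemma with multiplicities~\cite{DKSS}, the multiplicities of \( f \) on \( \NN_\omega \) sum to at most \( h(Y)\omega^{\ell-1} \).
So this cannot happen for every \( n \in \NN_\omega \).
\end{proof}

\begin{corollary}\label{deep}
If a subspace \( S \leq V \) satisfies \( S \cap V_{\leq j} = 0 \) with \( j > 0 \), and \( \omega \geq h_0h(V)/j \), then \( \kappa(S) \leq \omega^\ell \).
\end{corollary}
\begin{proof}
Under the one-parameter subgroup \( 2\rho^\vee \), the subspace \( S \) degenerates to the span of the deepest components of its elements.
This span lies in \( V_{>j} \).
We have \( \kappa(V_{>j}) \leq \omega^\ell \) by Lemma~\ref{grid}, and Lemma~\ref{reduction}(i) applies.
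\end{proof}

In the next two lemmas \( \mu \) is a fixed weight with coordinates in \( q^{-1}\Z \), where \( q \) is a positive integer.
For \( \nu \in \WW \cdot \mu \), let \( L(\nu) \) be the simple \( \g \)-module of highest weight \( \nu \), taken over \( \Q \).
We use the linkage principle in the following form, valid for all large primes \( p \).
Suppose that a module in characteristic \( p \) is the reduction of a highest weight module whose highest weight is congruent to an element of \( \WW \cdot \mu \).
Then the same congruence condition holds for each of its highest weight subquotients.
Indeed, for large \( p \) a fixed generating set of the centre of \( \UU(\g) \) is defined over \( \Z_{(p)} \), and its Harish-Chandra images separate the \( \WW \)-orbits modulo \( p \).

\begin{lemma}\label{thick}
Let \( p \) be a prime, sufficiently large in terms of \( G \), \( q \) and \( \mu \).
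Let \( L \) be a simple \( G_1T \)-module whose highest weight is congruent to \( \nu \in \WW \cdot \mu \) modulo~\( p \).
\begin{enumerate}
\item[(i)] Every element of \( \UU_{\Z_{(p)}}(\g) \) that annihilates \( L(\nu) \) annihilates \( L \).
\item[(ii)] If \( \Dim L(\nu) \geq D \), then every nonzero \( y \in L_{\leq p/(8q)} \) satisfies
\[ \dim \UU(\n^-)y \geq (8qh_0\ell)^{-\ell} p^D. \]
\end{enumerate}
\end{lemma}
\begin{proof}
Let \( v \) be a highest weight vector of \( L(\nu) \), and let \( \bar L \) be the reduction of the lattice \( \UU_{\Z_{(p)}}(\n^-)v \).
It is a highest weight module graded by the root lattice, and \( L \) is its unique simple graded quotient. This proves~(i).

We show that \( \bar L \to L \) is bijective in depth at most \( p/(4q) \).
Otherwise \( \bar L \) has a singular vector of degree \( \nu - \gamma \) with \( 0 < \hgt \gamma \leq p/(4q) \).
By linkage, \( \nu - \gamma \equiv \nu' \pmod p \) for some \( \nu' \in \WW \cdot \mu \).
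The integers \( q\langle \nu - \gamma - \nu', \alpha_i^\vee \rangle \) are divisible by \( p \) and have absolute value at most \( 3p/4 + O(1) \).
Hence \( \nu - \gamma = \nu' \).
But \( L(\nu) \) has no singular vectors in the finitely many degrees \( \nu' \neq \nu \), so for large \( p \) neither has \( \bar L \).

Next, all nonzero \( \UU(\n^-) \)-submodules of \( L(\nu) \) have the same dimension \( D' = \Dim L(\nu) \).
Indeed, if \( y \neq 0 \), then \( v \in \UU_i(\g)y \) for some \( i \), and so \( \UU_j(\n^-)v \subseteq \UU_i(\g)\UU_j(\n^-)y \) for all \( j \).
Thus \( L(\nu) \) is a pure \( \UU(\n^-) \)-module.
By Bj\"ork's theorem~\cite[Appendix~IV]{Bj}, a finitely generated pure module has a good filtration whose associated graded module is pure, that is, has no nonzero submodule of smaller dimension.
By Noether normalization there are \( y_1, \dots, y_{D'} \in \n^- \) such that \( \gr L(\nu) \) is finite over \( \Q[y_1, \dots, y_{D'}] \).
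By purity it is torsion-free over this ring, so it embeds in a free module of finite rank.

These data are defined over a ring \( \Z[1/n_0] \).
By generic freeness we may choose \( n_0 \) so that the associated graded module and the cokernel of the embedding are free over this ring.
The filtration and the embedding then survive reduction modulo every large prime.
Therefore the vectors \( y_1^{a_1} \cdots y_{D'}^{a_{D'}}\,y \) are linearly independent for every nonzero \( y \in \bar L \).
If \( y \in \bar L_{\leq p/(8q)} \) and all \( a_i \leq p/(8qh_0\ell) \), these vectors lie in \( \bar L_{\leq p/(4q)} = L_{\leq p/(4q)} \).
As \( D \leq D' \leq \ell \), part~(ii) follows.
\end{proof}

The following operator will keep us away from the modules to which Lemma~\ref{thick}(ii) does not apply.
Let \( I \) be a set of simple roots on which the coordinates of \( \mu \) vanish, and let \( D \) be the number of positive roots outside the span of \( I \).
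For a weight \( \tau \) whose coordinates vanish on \( I \), let \( M_I(\tau) \) be the generalized Verma module induced from the character \( \tau \) of the parabolic subalgebra defined by \( I \).
It has Gelfand--Kirillov dimension \( D \).

\begin{lemma}\label{operator}
There are a finite-dimensional \( G \)-module \( E \) and a \( G \)-invariant element \( \Theta \in \End(E) \otimes \UU(\g) \), both defined over \( \Q \), such that:
\begin{enumerate}
\item[(i)] the entries of \( \Theta \) annihilate every \( L(\nu) \) with \( \nu \in \WW \cdot \mu \) and \( \Dim L(\nu) < D \);
\item[(ii)] \( \Theta \) is not nilpotent on some weight space of \( E \otimes M_I(\mu) \).
\end{enumerate}
\end{lemma}
\begin{proof}
Let \( \mathcal A \) be the quotient of \( \UU(\g) \) by the central character of \( \mu \), and let \( J_0 \subseteq \mathcal A \) be the common annihilator of the modules in~(i).
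The two-sided ideals of \( \mathcal A \) satisfy the descending chain condition~\cite[Theorem~4.3]{BG}.
So some positive power \( J \) of \( J_0 \) satisfies \( J^2 = J \).

The module \( M_I(\mu) \) has a composition factor \( L' \) with \( \Dim L' = D \).
Suppose that \( JL' = 0 \). Then the prime ideal \( \Ann L' \) contains \( \Ann L(\nu) \) for one of the modules in~(i).
This contradicts Joseph's theorem that \( \Dim (\UU(\g)/\Ann Y) = 2 \Dim Y \) for highest weight modules \( Y \), see~\cite[Kapitel~10]{JaE}.
Hence \( JM_I(\mu) \neq 0 \).

Choose a finite-dimensional subspace \( E \subseteq J \), stable under the adjoint action, with \( J = E\mathcal A \).
Then \( E \subseteq J^2 = EJ \).
By complete reducibility there is an equivariant map \( E \to E \otimes J \) whose composition with multiplication is the inclusion of \( E \) in \( J \).
Lift it to an equivariant map \( E \to E \otimes \UU(\g) \), and let \( \Theta \) be the corresponding invariant element. It satisfies~(i).
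The action map \( \pi \colon E \otimes M_I(\mu) \to M_I(\mu) \) is nonzero and satisfies \( \pi\Theta = \pi \). This gives~(ii).
\end{proof}

Note that \( \Theta \) acts on \( E \otimes Y \) as a \( \g \)-endomorphism, for every \( \g \)-module \( Y \).
We can now prove the theorem.
\smallskip

\noindent\textit{Proof of Theorem~\ref{main}.}
Split the simple roots into sets \( I_1 \), \( I_2 \), \( I_3 \) on which \( m_i \) lies in \( [\Lambda, A\Lambda] \), \( [k,K] \), \( [1,m] \), respectively.
Let \( A_1 \) and \( A_2 \) be large constants depending only on \( G \).
If \( \Lambda < A_1K \), replace \( K \) by \( A\Lambda \) and move \( I_1 \) into \( I_2 \).
If then \( k < A_2m \), replace \( m \) and \( k \) by \( K \) and move \( I_2 \) into \( I_3 \).
These changes multiply \( mK/k \) by a factor bounded in terms of \( G \) and \( A \).
When \( I_1 \) is empty we set \( \Lambda = \infty \), with the convention \( \Lambda^0 = 1 \).
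So from now on \( \Lambda \geq A_1K \), and either \( I_2 \) is empty or \( k \geq A_2m \).

Let \( a \) be the number of positive roots whose support meets \( I_1 \).
Let \( b \) be the number of the remaining positive roots whose support meets \( I_2 \).
Weyl's dimension formula gives \( \dim V \leq c_1 \Lambda^aK^bm^\ell \) with \( c_1 = c_1(G,A) \geq 1 \).
We shall prove the following.

\smallskip
\noindent\textbf{Claim.}
\emph{There are \( \omega \geq 1 \) and \( 0 < c_2 \leq 1 \), depending only on \( G \), with the following property.
If \( W \leq V \) is \( B^- \)-stable and \( S = \bigcap_{n \in \NN_\omega} n^{-1}W \) contains a nonzero vector of \( V_{\leq \Lambda/16} \), then \( \dim W \geq c_2\Lambda^ak^b \).}
\smallskip

The Claim implies the theorem.
Put \( \varepsilon = c_2 (k/K)^b/(2c_1m^\ell) \), and let \( W \) be \( B^- \)-stable with \( \dim W \leq \varepsilon \dim V \).
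Then \( S \cap V_{\leq \Lambda/16} = 0 \).
If \( \Lambda = \infty \), this means \( S = 0 \). Otherwise \( h(V) = O_G(A\Lambda) \), so \( \kappa(S) \) is bounded by Corollary~\ref{deep}.
In both cases \( \kappa(W) \leq \omega^\ell\kappa(S) \) is bounded in terms of \( G \) and \( A \), and Lemma~\ref{reduction}(ii) gives the required estimate.

To prove the Claim, let \( \mathfrak p \) be the standard parabolic subalgebra whose Levi factor has simple roots \( I_2 \cup I_3 \).
Let \( \Phi_1 \) be the set of the \( a \) roots of its nilradical, and let \( \n_1^- \) be the opposite nilradical.
For dominant \( \tau \), let \( V_{\mathfrak p}(\tau) \) be the finite-dimensional irreducible \( \mathfrak p \)-module of highest weight \( \tau \), and put
\[ M(\tau) = \UU(\g) \otimes_{\UU(\mathfrak p)} V_{\mathfrak p}(\tau) = \UU(\n_1^-) \otimes V_{\mathfrak p}(\tau). \]
The kernel of \( M(\tau) \to V(\tau) \) is generated by singular vectors of depths \( \tau_i + 1 \), \( i \in I_1 \).
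So this map is bijective in depth less than \( \min_{i \in I_1} (\tau_i + 1) \).

If \( I_2 \) is empty, then \( b = 0 \) and the Claim is immediate.
Indeed, \( W \) contains a nonzero weight vector of depth at most \( \Lambda/16 \), and \( M(\lambda) \) is free over the domain \( \UU(\n_1^-) \).
The Poincar\'e--Birkhoff--Witt monomials of height at most \( \Lambda/16 \) therefore send this vector to at least \( c_2\Lambda^a \) independent vectors of \( W \).
So assume that \( k \geq A_2m \).

\smallskip
\noindent\textit{Step 1: a prime and a rational weight.}
Choose a prime \( p \) with \( k/2 \leq p \leq k \).
Let \( Q \geq 3 \) be an integer depending only on \( G \), to be fixed in Step~2.
By Dirichlet's theorem there are integers \( 1 \leq q \leq Q^r \) and \( a_1, \dots, a_r \) with \( |qm_i/p - a_i| \leq 1/Q \) for all \( i \).
If \( A_2 \) is large, then \( a_i = 0 \) for \( i \in I_3 \).
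Define weights \( \lambda' \) and \( \mu \) by
\[ \lambda'_i = \lfloor pa_i/q \rfloor, \qquad \mu_i = \lambda'_i - pa_i/q. \]
Then \( \lambda' \equiv \mu \pmod p \), both weights vanish on \( I_3 \), and
\[ |\lambda_i - \lambda'_i| \leq \frac{p}{qQ} + 2 \quad \text{for all } i, \qquad \frac{m_i}{2} \leq \lambda'_i \leq 2m_i \quad \text{for } i \notin I_3. \]

Since \( \mu_i \in (-1,0] \cap q^{-1}\Z \), the triple \( (I_3,q,\mu) \) belongs to a finite list depending only on \( G \).
For each triple fix \( E \) and \( \Theta \) as in Lemma~\ref{operator}, with \( I = I_3 \) and \( D = a+b \), and fix an admissible lattice in \( E \).
By increasing \( A_2 \) we may assume that \( p \) is as large as we wish in terms of all these objects.
In particular, Lemma~\ref{thick} applies and \( \Theta \) is defined over \( \Z_{(p)} \).
Let \( \OO \) be a valuation ring of \( \C \) with residue characteristic \( p \). Its residue field is algebraically closed.

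\smallskip
\noindent\textit{Step 2: an embedding of \( V \).}
Consider the weight space from Lemma~\ref{operator}(ii) and the corresponding weight spaces of \( E \otimes M_{I_3}(\tau) \) for varying \( \tau \).
In a Poincar\'e--Birkhoff--Witt basis, the matrix of \( \Theta \) on them is polynomial in \( \tau \).
For \( \tau = \mu \) it is not nilpotent, and it remains so modulo a large prime.
Hence the matrix for \( \tau = \lambda' \) has an eigenvalue \( \theta \) which is a unit of \( \OO \).
The depth of this weight space is bounded, while \( M_{I_3}(\lambda') \) and \( V(\lambda') \) agree in depth at most \( p/2 \).
So \( \theta \) is an eigenvalue of \( \Theta \) on \( E \otimes V(\lambda') \).
The eigenspace is a \( G \)-submodule. Choose an irreducible submodule \( V(\lambda'') \) in it; then \( \lambda'' - \lambda' \) is a weight of \( E \).

Let \( \eta \) be the dominant weight conjugate to \( \lambda - \lambda'' \) under the ordinary action of \( \WW \).
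By~\cite{PRV}, the multiplicity of \( V(\lambda) \) in \( V(\eta) \otimes V(\lambda'') \) is the dimension of the space of vectors of weight \( \lambda - \lambda'' \) in \( V(\eta) \) that are killed by all \( e_{\alpha_i}^{\lambda''_i+1} \).
The extremal vector of this weight has that property, because \( \lambda''_i - \lambda_i \leq \lambda''_i \).
Put \( F = V(\eta) \otimes E \), and let \( \Theta \) act on \( F \otimes Y \) through \( E \otimes Y \).
We have obtained a \( G \)-embedding
\[ V \subseteq F \otimes V(\lambda') \quad \text{with} \quad \Theta|_V = \theta. \]
Here \( h(F) \leq c_3\, p/(qQ) + c_4 \), where \( c_3 \) depends only on the root system and \( c_4 \) does not depend on \( p \).
We fix \( Q \geq 32c_3 \), so that for large \( p \)
\[ h(F) \leq p/(16q). \]

Write \( M = M(\lambda') \), and let \( \widetilde W \) be the preimage of \( W \) in \( F \otimes M \).
The map \( F \otimes M \to F \otimes V(\lambda') \) is bijective in depth at most \( \Lambda/2 \).
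Hence \( \dim \widetilde W_{\leq \Lambda/2} \leq \dim W \).
The embedding of \( V \) increases depths by at most \( h(F) \).
So the nonzero vector in the Claim gives \( 0 \neq s \in F \otimes M \), of depth at most \( \Lambda/16 + h(F) \), such that
\[ \Theta s = \theta s \quad \text{and} \quad ns \in \widetilde W \text{ for all } n \in \NN_\omega. \]
We take \( \omega = 16Q^r\ell h_0^2 \) and assume \( p > \omega \).

\smallskip
\noindent\textit{Step 3: reduction modulo \( p \).}
Take admissible \( \OO \)-lattices in \( V(\eta) \), \( E \) and \( V_{\mathfrak p}(\lambda') \).
In \( M \) take the lattice \( \UU_\OO(\n_1^-) \otimes V_{\mathfrak p}(\lambda')_\OO \), where \( \UU_\OO \) is spanned by ordinary, not divided, powers.
This lattice is stable under \( \g_\OO \) and \( B_\OO \).
Let \( \bar F \) and \( \bar M \) be the reductions, and let \( \bar W \subseteq \bar F \otimes \bar M \) be the reduction of the intersection of \( \widetilde W \) with the lattice.
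Then \( \bar W \) is graded by weights and stable under \( \n^- \).
As \( \OO \) is a valuation ring, the weight spaces of \( \bar W \) and \( \widetilde W \) have equal dimensions.
Rescale \( s \) so that it lies in the lattice and has nonzero reduction \( \bar s \).

Recall that \( \xi(x) = x^p - x^{[p]} \) is a \( p \)-semilinear, \( G \)-equivariant map from \( \g \) to the centre of \( \UU(\g) \) in characteristic \( p \), see~\cite{JaP}.
The elements of \( \xi(\mathfrak p) \) kill the reduction of \( V_{\mathfrak p}(\lambda') \), and hence kill \( \bar M \).
The module \( \bar M \) is free over the polynomial ring in the central elements \( z_\beta = f_\beta^p \), \( \beta \in \Phi_1 \).
The quotient
\[ Z = \bar M \Big/ \sum_{\beta \in \Phi_1} z_\beta \bar M \]
is a finite-dimensional \( G_1B \)-module with \( h(Z) = O_G(K) \).
Since \( f_\beta^p \) kills \( \bar F \), it acts on \( \bar F \otimes \bar M \) as \( 1 \otimes z_\beta \). Therefore \( \bar W \) is stable under \( 1 \otimes z_\beta \).

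For a monomial \( z^u = \prod z_\beta^{u_\beta} \), put \( \hgt u = \sum u_\beta \hgt \beta \).
Order the monomials by increasing degree, then by decreasing height, then lexicographically.
For \( n \in N \), the operator \( nz_\beta n^{-1} - z_\beta \) on \( \bar M \) is a linear combination of the \( z_{\beta'} \) with \( \hgt \beta' < \hgt \beta \).
So \( nz^un^{-1} - z^u \) is a combination of monomials later than \( z^u \).
It follows that
\[ \bar M^u = \sum_{u' \geq u} z^{u'} \bar M \]
is stable under \( \g \) and \( B \).
Moreover, multiplication by \( z^u \) identifies \( Z \) with the quotient of \( \bar M^u \) by the next term of this filtration.
The identification commutes with \( \g \) and \( N \), and it shifts depths by \( p \hgt u \).

Let \( W_u \subseteq \bar F \otimes Z \) be the image of \( \bar W \cap (\bar F \otimes \bar M^u) \).
It is graded and \( \n^- \)-stable. Multiplying by \( z^{u'} \) we see that
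\begin{equation}\label{monotone}
W_u \subseteq W_{u+u'} \quad \text{for all } u, u'.
\end{equation}

\smallskip
\noindent\textit{Step 4: one of the spaces \( W_u \) is large.}
Let \( u \) be the last index with \( \bar s \in \bar F \otimes \bar M^u \), and let \( t \neq 0 \) be the image of \( \bar s \) in \( \bar F \otimes Z \).
Then \( p \hgt u \leq \Lambda/16 + h(F) \).
Also \( \Theta t = \bar\theta t \) with \( \bar\theta \neq 0 \), and \( nt \in W_u \) for all \( n \in \NN_\omega \).

Choose consecutive terms \( Z' \supset Z'' \) of a composition series of the \( G_1B \)-module \( Z \) such that \( t \) lies in \( \bar F \otimes Z' \) but not in \( \bar F \otimes Z'' \).
The factor \( L = Z'/Z'' \) is simple as a \( G_1T \)-module~\cite[II.9.6]{JaA}.
In particular, \( L^N \) is its highest weight line and \( h(L) \leq \ell h_0p \).
Let \( t_L \neq 0 \) and \( W_L \) be the images in \( \bar F \otimes L \) of \( t \) and of \( W_u \cap (\bar F \otimes Z') \).

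By linkage, the highest weight of \( L \) is congruent to some \( \nu \in \WW \cdot \mu \).
If \( \Dim L(\nu) < D \), then \( \Theta \) kills \( \bar F \otimes L \) by Lemmas~\ref{operator}(i) and~\ref{thick}(i).
This is impossible, since \( \Theta t_L = \bar\theta t_L \neq 0 \). Hence \( \Dim L(\nu) \geq D \).

Expand \( t_L \) in a basis of \( \bar F \), and apply Lemma~\ref{grid} with \( j = p/(16q) \) to one of its nonzero coefficients in \( L \).
We obtain \( n \in \NN_\omega \) with \( nt_L \notin \bar F \otimes L_{>j} \).
Since \( nt_L \in W_L \) and \( W_L \) is graded, \( W_L \) contains a nonzero weight vector \( w \) of depth at most \( j + h(F) \leq p/(8q) \).

Write \( w = \sum \phi_i \otimes y_i \) in a weight basis \( (\phi_i) \) of \( \bar F \).
Among the indices with \( y_i \neq 0 \), choose one for which \( \phi_i \) has the greatest height.
For every \( x \in \UU(\n^-) \), the coefficient of \( \phi_i \) in \( xw \) is \( xy_i \).
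As \( y_i \) has depth at most \( p/(8q) \), Lemma~\ref{thick}(ii) gives
\begin{equation}\label{block}
\dim W_u \geq \dim W_L \geq \dim \UU(\n^-)y_i \geq (8Q^rh_0\ell)^{-\ell} p^{a+b}.
\end{equation}

\smallskip
\noindent\textit{Step 5: counting.}
There are at least \( (\Lambda/(16p\ell h_0))^a \) exponents \( u' \) with \( p \hgt u' \leq \Lambda/16 \).
For each of them, \( W_{u+u'} \) satisfies the lower bound~\eqref{block}, by~\eqref{monotone}.
A weight basis of \( W_{u+u'} \) lifts to weight vectors of \( \bar W \) of depth at most
\[ p \hgt(u+u') + h(Z) + h(F) \leq \Lambda/8 + O_G(K) \leq \Lambda/2, \]
provided that \( A_1 \) is large.
The lifts for different \( u' \) belong to different layers of the filtration, so together they are linearly independent.
Hence
\[ \dim W \geq \dim \bar W_{\leq \Lambda/2} \geq (8Q^rh_0\ell)^{-\ell} p^{a+b} \left( \frac{\Lambda}{16p\ell h_0} \right)^{a} \geq c_2\Lambda^ak^b. \]
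This proves the Claim and the theorem. \qed

\medskip
\noindent\textit{Proof of Corollary~\ref{cor}.}
For the first assertion apply Theorem~\ref{main} with \( A = 1 \), \( \Lambda = m_1 \), \( K = m_2 \), \( k = m_j \) and \( m = m_{j+1} \).
For the second, suppose that \( x \geq y \), and choose \( A \geq 1 \) with \( \mu_i + \nu_i \leq A \) for all \( i \).
Each number \( x\mu_i + y\nu_i + 1 \) equals \( 1 \), or lies in \( [y+1, A(y+1)] \), or lies in \( [x+1, A(x+1)] \).
So the theorem applies with \( m = 1 \), \( k = y+1 \), \( \Lambda = x+1 \) and \( K = \min \{ Ak, \Lambda \} \). \qed

\end{document}
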